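# Direct mapping transformations for quantum decorated spin models with arbitrary coordination number

Claude

*Autonomous unpublished manuscript*

## Abstract

We remove the parameter constraints from the direct star-star transformation of decorated spin models. Every finite classical or quantum system coupled to the total spin of $q$ Ising legs is mapped exactly, with real parameters, onto a classical star with at most $\lfloor q/2\rfloor+1$ central states. We find the least number of states for each system, and thereby solve the known constraints for a spin-1/2 star. For ferromagnetic Ising–XY cells on any graph, with transverse fields, we determine all the cells that map onto a spin-1/2 star or onto a planar Ising model. This extends a recent theorem from classical to quantum spins, where exactly one new mechanism appears: an XY chain of odd length can hide an Ising spin. For Ising–Heisenberg cells we obtain the classification at generic couplings of either sign, and we show that exceptional couplings exist even for ferromagnets.

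## 1. Introduction

Many exactly solved spin models owe their solution to a local mapping onto the planar Ising model. The basic tools are the decoration and star-triangle transformations of Fisher [1] and Syozi [2], which remove any subsystem attached to at most three Ising spins. They were extended to higher spins and to classical-quantum models in [3,4]. With four or more legs, however, they generally produce multispin interactions.

Rojas and de Souza [5] proposed mapping a decorated $q$-leg cell directly onto a spin-1/2 star. For $q\ge4$ their transformation requires nonlinear constraints on the Boltzmann factors. They examined these for classical central spins up to $5/2$, recovered solutions from [6,7], and expected that higher integer spins give only trivial solutions. For quantum cells the constraints were left unsolved.

A related line of work concerns the Pfaffian relations obeyed by boundary correlations of planar Ising models [8,9]. The strongest converse known to us is due to van Engelenburg, Heeney and Lis [10]. They prove that a *classical* ferromagnet obeying these relations reduces to a planar Ising model built on two-valued spins already present in it. Their theorem does not cover quantum cells, and we shall see that its literal extension to them is false.

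In this paper we treat both questions for quantum cells. To illustrate the first, take four legs $s_i=\pm1/2$ and a Boltzmann factor $w_\varsigma=w_{-\varsigma}$ that depends on $\varsigma=\sum_i s_i$. Throughout, all couplings include the factor $-1/kT$. As the effective model we choose the spin-1 star

$$\tilde w_\varsigma=\sum_{\mu=-1}^{1}e^{K_0+K\mu\varsigma+D\mu^2}.$$

The equations $\tilde w_\varsigma=w_\varsigma$ give

$$\cosh K=\frac{w_2-w_0}{2(w_1-w_0)}-1,\qquad e^{K_0+D}=\frac{(w_1-w_0)^2}{w_2-4w_1+3w_0},\qquad e^{K_0}=\frac{w_0w_2+w_0^2-2w_1^2}{w_2-4w_1+3w_0}.\tag{1}$$

The four-leg constraint of [5] is $w_0w_2+w_0^2=2w_1^2$. It says that the state $\mu=0$ has zero weight. We will show that this weight is never negative for a Hermitian central system, and find exactly when it vanishes.

The paper is arranged as follows. In sec. 2 we construct the unconstrained transformation for every $q$ and prove that it is optimal. In sec. 3 we classify Ising–XY cells on arbitrary graphs. In sec. 4 we treat Ising–Heisenberg cells and give examples. Sec. 5 contains the conclusions.

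## 2. The $q$-leg star-star transformation without constraints

Let $A$ and $B$ be Hermitian matrices of the same finite size. The decorated star has Hamiltonian $A+\varsigma B$ and Boltzmann factor

$$w(\varsigma)=\operatorname{tr}e^{A+\varsigma B}.\tag{2}$$

This includes the mixed spin-$(1/2,S)$ stars of [5], with or without fields, and its $q$-leg XXZ dimer. We do not assume spin-inversion symmetry. The effective star has a classical central spin $\tilde S$:

$$\tilde w(\varsigma)=\sum_{\mu=-\tilde S}^{\tilde S}\exp\sum_{j=0}^{2\tilde S}\left(K_j\varsigma+D_j\right)\mu^j.\tag{3}$$

In a lattice whose cells share only legs, $w=\tilde w$ preserves the partition function and all correlations of the legs.

Let $\nu$ be the number of distinct eigenvalues of $B$ if $AB=BA$, and put $\nu=\infty$ otherwise.

**Theorem 1.** *The star (2) maps exactly onto a star (3) with real parameters and with*

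$$2\tilde S+1=n:=\min\{\nu,\lfloor q/2\rfloor+1\}.\tag{4}$$

*It maps onto no classical star with fewer central states, even if complex, leg-dependent couplings and fields are allowed.*

### 2.1 Construction of the effective star

We use Stahl's solution of the Bessis–Moussa–Villani conjecture [11, Theorems 1 and 2]. Choose an orthonormal eigenbasis of $B$, with eigenvalues $b_j$, in which the block of $A$ on each eigenspace is diagonal. Then

$$\operatorname{tr}e^{A+zB}=\int e^{zx}\,d\rho(x),\qquad \rho=\sum_j e^{A_{jj}}\delta_{b_j}+f(x)\,dx,\tag{5}$$

where $f\ge0$ has compact support. Stahl states this for $e^{A-tB}$ with $B\ge0$ and $t\ge0$. A shift of $B$ and analytic continuation give (5).

The support of $\rho$ has exactly $\nu$ points. This is clear when $A$ and $B$ commute. Conversely, a finite support forces $f=0$, so that $\operatorname{tr}e^A=\sum_je^{A_{jj}}$. By Jensen's inequality $(e^A)_{jj}\ge e^{A_{jj}}$, with equality only if the $j$th basis vector is an eigenvector of $A$. Hence $A$ is diagonal and commutes with $B$.

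Put $u=\tanh(x/2)$, and let $\eta$ be the image of $\cosh^q(x/2)\,d\rho(x)$ in this variable. Then

$$w=\int\prod_{i=1}^q(1+2s_iu)\,d\eta(u).\tag{6}$$

Thus $w$ depends only on the moments $m_k=\int u^k\,d\eta$ with $k\le q$.

If $n=\nu$, then $\eta$ already consists of $n$ points $u_a$ with positive weights $\gamma_a$. Otherwise we use Gaussian quadrature [12]: there is a unique $n$-point measure with moments $m_0,\dots,m_{2n-1}$, its weights $\gamma_a$ are positive, and its points $u_a$ lie in the convex hull of the support of $\eta$. These points are the roots of

$$\det\begin{pmatrix}m_0&m_1&\cdots&m_n\\ \vdots&&&\vdots\\ m_{n-1}&m_n&\cdots&m_{2n-1}\\ 1&u&\cdots&u^n\end{pmatrix}=0.$$

In this case $2n-1\ge q$. In both cases, therefore, (6) becomes

$$w(\varsigma)=\sum_{a=1}^n c_ae^{x_a\varsigma},\qquad x_a=2\operatorname{artanh}u_a,\qquad c_a=\gamma_a(1-u_a^2)^{q/2}>0.\tag{7}$$

Label the points in increasing order by $\mu=-\tilde S,\dots,\tilde S$. Polynomial interpolation of $x_a$ and $\ln c_a$ gives the real parameters of (3).

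If the cell has spin-inversion symmetry, $\eta$ is even, and by uniqueness so is the quadrature. Then only odd $K_j$ and even $D_j$ occur. In particular, for $\nu\ge3$ the parameters (1) are always real.

### 2.2 The smallest effective spin

For the lower bound we may even allow unequal couplings, replacing $\varsigma$ in (2) by $\sum_iJ_is_i$ with real $J_i\ne0$.

Divide the legs into groups of sizes $\lfloor q/2\rfloor$ and $\lceil q/2\rceil$. Regard $w$ as a matrix whose rows and columns are the configurations of the two groups. A classical star with $n'$ central states has a factor of the form $\sum_{a=1}^{n'}\prod_if_{ia}(s_i)$, so its matrix has rank at most $n'$.

In each group, start from the minimum of $\sum J_is_i$ and reverse one leg at a time. This gives values $\xi_1<\dots<\xi_n$ in the first group and $\zeta_1<\dots<\zeta_n$ in the second. By (5) and the Cauchy–Binet formula, the corresponding minor is

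$$\int_{x_1<\dots<x_n}\det\left(e^{\xi_jx_a}\right)\det\left(e^{\zeta_kx_a}\right)\prod_a d\rho(x_a).$$

Both determinants are positive, by the strict total positivity of the exponential kernel [13]. The region has positive measure because $n\le\nu$. Hence $n'\ge n$, and Theorem 1 is proved. ∎

### 2.3 General condition for a spin-1/2 star

For $q\ge4$, eq. (4) solves the star-star constraints of [5] for spin-1/2 legs:

*The star (2) maps onto a spin-1/2 star if and only if $AB=BA$ and $B$ has at most two distinct eigenvalues.*

This condition does not depend on temperature. For a classical central spin $S$ with spin-inversion symmetry, $B$ is an odd function $\varphi(\mu)$, and there are two cases.

- For integer $S$, the values of $\varphi$ form a symmetric set containing $0$. Hence $\varphi=0$, as was expected in [5].
- For half-odd-integer $S$, the modulus $|\varphi|$ must be constant. The signs at the $S+1/2$ positive values of $\mu$ are free. Up to an overall factor there are exactly $2^{S-1/2}$ nonzero solutions, all of them projections onto spin-1/2 of the kind used in [7].

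### 2.4 Legs of higher spin

If the legs have spins $S_i$, then $\varsigma$ takes the same values as for $N=2\sum_iS_i$ legs of spin-1/2. The transformation (7) therefore holds with $N$ in place of $q$, and it is optimal among stars of the form (3).

## 3. Decoration transformation for Ising–XY cells

We now let the legs couple to different operators, which need not evolve independently. A cell is a finite graph with $q\ge4$ distinguished sites, the legs, numbered in cyclic order. The other sites are called inner and may carry any spins. The Hamiltonian is

$$H=\sum_{uv}\left(J_{uv}S^z_uS^z_v+L_{uv}S^x_uS^x_v\right)+\sum_v\left(\Gamma_vS^x_v+D_v(S^z_v)\right).\tag{8}$$

We assume the following.

- Every bond has $J_{uv}>0$ and $L_{uv}\ge0$. Bonds with $L_{uv}>0$, called *XY bonds*, join only inner sites of spin-1/2.
- Every $\Gamma_v\ge0$, and every $D_v$ is a real even function.
- The legs have spin-1/2 and $\Gamma_v=0$.

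The Boltzmann factor $w(\{s\})$ is the trace of $e^H$ over the inner sites. It is even, because a rotation by $\pi$ about the $x$ axis preserves $H$.

As the effective model we admit any *planar Ising cell*. This is a zero-field spin-1/2 model with pair couplings, drawn in a disc with the legs on the boundary in their given order. Its size is unrestricted, and its couplings and constant factor may be complex.

### 3.1 Hidden Ising spins

A spin-1/2 site with no transverse field and no XY bond is an *explicit Ising site*.

A *bare chain* is a path of $2m+1\ge3$ sites joined by XY bonds, such that no transverse field acts on it, no other XY bond touches it, and its interior sites have no other bonds. Its two ends may have any number of Ising bonds.

Using Pauli matrices on such a chain, define

$$\tau_k=\sigma^z_1\cdots\sigma^z_{2k-1}\quad(1\le k\le m+1),\qquad \tau_{m+1+k}=\sigma^z_{2k+1}\cdots\sigma^z_{2m+1}\quad(1\le k\le m).\tag{9}$$

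This is a form of the known splitting of an XY chain into two transverse Ising chains [14]. We have $\tau_1=\sigma_1^z$ and $\tau_{2m+1}=\sigma^z_{2m+1}$, so the bonds to the rest of the cell are unchanged. For $1\le k\le m$,

$$\sigma^z_{2k}\sigma^z_{2k+1}=\tau_k\tau_{k+1},\qquad \sigma^z_{2k-1}\sigma^z_{2k}=\tau_{m+k}\tau_{m+k+1}.$$

These relations also show that (9) is a permutation of the basis states. Finally, $\sigma^x_{2k-1}\sigma^x_{2k}$ reverses only $\tau_k$, and $\sigma^x_{2k}\sigma^x_{2k+1}$ reverses only $\tau_{m+1+k}$.

The chain therefore becomes an Ising chain on the same graph, with a positive transverse field at every site *except the middle one*. We call the middle site of a bare chain a *hidden Ising site*. From now on, "Ising site" means an explicit or a hidden one.

### 3.2 General condition for a planar Ising cell

For legs $i<j<k<l$ define

$$\Delta_{ijkl}=\langle s_is_js_ks_l\rangle-\langle s_is_j\rangle\langle s_ks_l\rangle+\langle s_is_k\rangle\langle s_js_l\rangle-\langle s_is_l\rangle\langle s_js_k\rangle,\tag{10}$$

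with averages taken in the weight $w/Z$, where $Z=\sum_{\{s\}}w$. For $q=4$, the equation $\Delta=0$ is the free-fermion condition.

A *cross* is a pair of paths, from $i$ to $k$ and from $j$ to $l$ for some legs $i<j<k<l$, with no Ising site in common. The paths may share other sites.

A *Fisher step* traces out a nonempty connected set of inner sites whose outside neighbours are at most three in number and are all explicit Ising sites. The trace is a positive even function of those neighbours. It thus equals a constant times the Boltzmann factor of real pair couplings among them [1], and we join each pair of them by a bond.

**Theorem 2.** *For a cell (8), at any given couplings and temperature, the following are equivalent.*

*(a) The cell maps onto a planar Ising cell.*

*(b) All $\Delta_{ijkl}$ vanish.*

*(c) The cell has no cross.*

*(d) After (9) is applied to each bare chain, Fisher steps reduce the cell to a planar Ising cell.*

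The classical case $L=\Gamma=0$ is in substance the theorem of [10]. The new content is the quantum case.

Clearly (d) implies (a). Planar Ising ferromagnets satisfy $\Delta_{ijkl}=0$ [8]. Since $Z^2\Delta_{ijkl}$ is entire in the couplings, this identity extends to complex couplings, so (a) implies (b).

We prove the other two implications next. Transformation (9) preserves $w$, the graph and the set of Ising sites. We may therefore assume that no bare chain remains.

### 3.3 A cross violates the free-fermion condition

We show that a cross gives $\Delta_{ijkl}>0$. The method of duplicated spins is Ginibre's [15], and its use for spin-1/2 XY models is known [16]. What we need in addition is strict positivity.

**A positive basis.** Take a second, primed copy of the cell. Put $\hat H=H+H'$ and

$$t_v=S^z_v+S'^z_v,\qquad r_v=S^z_v-S'^z_v,\qquad X^\pm_v=S'^x_v\pm S^x_v.$$

Expanding the product and dropping odd averages gives

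$$2Z^2\Delta_{ijkl}=\operatorname{tr}\left(t_it_kr_jr_l\,e^{\hat H}\right),\tag{11}$$

where the trace includes the legs. A bond contributes to $\hat H$ the operator

$$\tfrac12J_{uv}(t_ut_v+r_ur_v)+\tfrac12L_{uv}(X^+_uX^+_v+X^-_uX^-_v).$$

A state of one doubled site is a function of the integer eigenvalues $(t,r)$. Take an allowed point $p=(t,r)$ and *labels* $a,b\in\{0,1\}$ with $t\ge a$ and $r\ge b$. Let $|p;a,b\rangle$ be the normalized function supported on $(\pm t,\pm r)$ that is positive at $p$ and has parities $(-1)^a$ in $t$ and $(-1)^b$ in $r$. These functions form an orthonormal basis, in which the operators act as follows.

- The operator $t_v$ switches the label $a$ and multiplies by $t\ge0$. The operator $r_v$ does the same for $b$, with factor $r\ge0$.
- The term $D_v(S^z_v)+D_v(S'^z_v)$ is diagonal.
- The operator $X^+_v$ has nonnegative entries. Indeed, it preserves both parities and shifts $(t,r)$ by $(\pm1,\pm1)$ with nonnegative amplitudes. A neighbour of a point with $t\ge a$, $r\ge b$ has $t\ge0$ if $a=1$, and $r\ge0$ if $b=1$. So $|p;a,b\rangle$ is nonnegative at every such neighbour.

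For spin-1/2 there are two points $p$, which we call the *colours* $T=(1,0)$ and $R=(0,1)$. The basis is

$$T_{0,1}=(\uparrow\uparrow\pm\downarrow\downarrow)/\sqrt2,\qquad R_{0,1}=(\uparrow\downarrow\pm\downarrow\uparrow)/\sqrt2.$$

Here $X^+$ exchanges $T_0$ and $R_0$, while $X^-$ exchanges $T_1$ and $R_1$. Each annihilates the other two states.

All off-diagonal entries of $\hat H$ are therefore nonnegative. So $e^{\hat H}$ has nonnegative entries, and an entry is positive whenever its two states are joined by a sequence of positive off-diagonal entries of $\hat H$.

**Allowed moves.** At each site of spin $S\ge1$ fix $p=(2S-1,1)$, where both $t$ and $r$ are positive. The following moves correspond to positive entries of $\hat H$.

1. Switch $a$ at both ends of a bond, provided neither end has colour $R$. Likewise switch $b$, provided neither end has colour $T$.
2. Change the colour of a site with $\Gamma_v>0$, or of both ends of an XY bond, provided the sites concerned have zero labels.

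By (11), it suffices to find moves that start from zero labels and end with the same colours, with $a_i=a_k=b_j=b_l=1$, and with all other labels zero.

Let $P$ and $Q$ be the paths of the cross. Applying move 1 bond by bond carries an $a$-marker along $P$ and leaves $a_i=a_k=1$. We then carry a $b$-marker along $Q$. We must arrange the colours so that both markers can pass.

**Choice of paths.** Call the connected components formed by the XY bonds *clusters*, counting a site without XY bonds as a cluster by itself. Among the crosses for $i,j,k,l$, choose one with the fewest bonds between different clusters and, subject to this, the fewest bonds.

Each path then meets each cluster in at most one segment, which is a shortest path within that cluster. Otherwise we could replace the part between its first and last visits by such a path. This introduces no Ising site.

**Choice of colours.** Give the Ising sites on $Q$ the colour $R$ and all other Ising sites the colour $T$. This suits both paths, since they share no Ising site. Sites of spin $S\ge1$ impose no condition.

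Let $C$ be any other cluster. While its labels are zero, move 2 can recolour any even subset of $C$. If $C$ has a transverse field, it can recolour any subset. We recolour $C$ just before a marker enters. The only possible restriction is thus the parity of the number of $R$ sites in $C$, which we choose at the start.

- If $C$ has a transverse field, there is no restriction.
- If $|C|$ is even, the colourings all-$T$ and all-$R$ have the same parity, and we use these.
- If a site of $C$ lies outside $Q$, use all-$T$ for the $a$-marker. For the $b$-marker colour $C\cap Q$ with $R$, and adjust the parity at that site. A site outside $P$ is treated in the same way.

In the remaining case $C$ has no transverse field, $|C|\ge3$ is odd, and $C\subset P\cap Q$. A shortest path covers $C$, so $C$ is a chain $v_1,\dots,v_N$ without chords, and both markers run from end to end. The chain is not bare. Hence some $v_h$ with $1<h<N$ has a neighbour $d$ outside $C$.

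Suppose first that $d$ is not an Ising site of colour $R$. Give $C$ the parity of all-$R$, so that the $b$-marker passes directly. The $a$-marker, travelling from $v_1$, passes in three stages.

- Colour $v_1,\dots,v_h$ with $T$, adjusting the parity at $v_N$, and bring the marker to $v_h$.
- If $d$ has colour $R$, change it by move 2 in its own cluster, where all labels are zero. Apply move 1 on the bond $v_hd$. All labels in $C$ are now zero.
- Colour $v_h,\dots,v_N$ with $T$, adjusting the parity at $v_1$. Apply move 1 on $v_hd$ again, and carry the marker to $v_N$.

If $d$ is an Ising site of colour $R$, exchange the roles of the two markers and of the two colours.

When both markers have arrived, only legs have nonzero labels, so move 2 restores the initial colours. Thus (11) is positive, and (b) implies (c).

### 3.4 Reduction of a cell without a cross

We use the two-paths theorem [17] in the following form. Suppose that every nonempty set of inner vertices of a graph has at least four outside neighbours. Then either two disjoint paths join interlacing pairs of legs, or the graph can be drawn in a disc with the legs on the boundary in their given order.

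A Fisher step cannot create a cross. Its new bonds lie among at most three Ising sites, so at most one path of a cross could use them. That path could be rerouted through the connected set that was removed, giving a cross in the earlier graph.

Starting from a cell without a cross, perform Fisher steps until none is possible, and call the resulting graph $G$. Form $G'$ by replacing each non-Ising site by five mutually adjacent copies. Each Ising site has one copy, and copies of adjacent sites are adjacent. Disjoint paths in $G'$ project onto walks in $G$ with no common Ising site. So $G'$ has no disjoint paths joining interlacing legs.

Suppose a nonempty set $C'$ of inner vertices of $G'$ has at most three outside neighbours. Passing to a component, we may take it connected. Let $C$ be the set of sites having a copy in $C'$. If $v$ is an outside neighbour of $C$, every copy of $v$ is an outside neighbour of $C'$. Hence $C$ has at most three outside neighbours, all of them Ising sites. Another Fisher step would then be possible, which is a contradiction.

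The two-paths theorem now draws $G'$ in a disc. Five mutually adjacent vertices cannot be drawn in the plane, so only Ising sites remain and $G=G'$. Thus (c) implies (d), and Theorem 2 is proved. ∎

### 3.5 Star-star transformation for an arbitrary cell

Consider now a zero-field spin-1/2 star with leg-dependent couplings. We allow its centre to be one of the legs, which is the limit of an infinite coupling.

**Corollary.** *A connected cell (8) with $q\ge4$ maps onto such a star if and only if it has an Ising site whose removal leaves no two legs connected.*

If such a site $c$ exists, apply (9) and trace out the inner sites of each remaining component. Each gives a constant or a factor $e^{K_0+K_is_cs_i}$, so the result is a star.

Conversely, a star is planar for every cyclic order of its legs. Form the graph $G'$ from the original cell. By Theorem 2 it has no two disjoint paths whose ends are four distinct legs.

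By Gallai's theorem [18], the maximum number of disjoint paths joining distinct legs equals

$$\min_U\Big(|U|+\sum_C\lfloor q_C/2\rfloor\Big).$$

Here $U$ runs over sets of vertices, $C$ runs over the components left after deleting $U$, and $q_C$ counts the legs in $C$. This minimum is at most $1$, whereas $U=\emptyset$ gives at least $2$. So some $U=\{c\}$ leaves at most one leg in each component. Deleting one of five copies does not disconnect $G'$, so $c$ is an Ising site. ∎

## 4. Decoration transformation for Ising–Heisenberg cells

### 4.1 General condition for generic couplings

Fix a graph and the sizes of its spins. Declare each bond to be of Ising type or of Heisenberg type, the latter having the interaction

$$J^x_{uv}S^x_uS^x_v+J^y_{uv}S^y_uS^y_v+J^z_{uv}S^z_uS^z_v.$$

Each Heisenberg bond may be declared isotropic, XXZ or XYZ, and joins inner sites of any spin. We also allow even single-ion terms, and transverse fields on a declared set of inner sites.

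The independent parameters form a real vector $g$, with no restriction on signs. An Ising site is now a spin-1/2 site with no Heisenberg bond and no declared transverse field.

**Theorem 3.** *If the cell has no cross, Fisher steps reduce it to a planar Ising cell for every $g$. If it has a cross, there is a nonzero polynomial $\Pi$ with the following property: whenever $\Pi(g)\ne0$, the cell with parameters $\beta g$ maps onto a planar Ising cell for at most a discrete set of $\beta$.*

The first statement follows from sec. 3.4, which uses only the graph and spin-inversion symmetry.

For the second, it suffices to show that the entire function $Z^2\Delta_{ijkl}$ belonging to the cross is not identically zero. We then take for $\Pi$ any nonzero homogeneous part of its Taylor series. If $\Pi(g)\neq0$, this function has only isolated zeros on the line $\beta g$.

Make all Heisenberg bonds isotropic, with a common strength $\lambda$. In each cluster $C$ of at least two sites connected by these bonds, set all other internal parameters to zero. Set the remaining Ising couplings and declared transverse fields to $1$, and all single-ion terms to zero.

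The operator $\mathbf S_u\cdot\mathbf S_v$ is maximal on states of maximal pair spin. Write each spin as a symmetrized product of spins-1/2. A state that maximizes every Heisenberg bond of $C$ is then completely symmetric. So the top eigenspace of the exchange is the multiplet of spin $S_C=\sum_{u\in C}S_u\ge1$, and the projection of $S^z_u$ onto it is $(S_u/S_C)S^z_C$.

By degenerate perturbation theory, the leg correlations converge as $\lambda\to+\infty$ to those of the projected Hamiltonian. This is a cell (8) with $L=0$, in which each cluster is a single non-Ising site. The cross survives the contraction, so $\Delta_{ijkl}$ has a positive limit by sec. 3.3. ∎

With the graph argument of sec. 3.5, the same proof extends the corollary to these cells at generic parameters.

### 4.2 The hybrid pentagonal cell

As an example, take a spin-1/2 chain with legs $1,2$ coupled to its first site and legs $3,4$ coupled to its last. In terms of Pauli matrices, the Boltzmann factor is

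$$F(h,k)=\operatorname{tr}\exp\left(H_{\rm chain}+h\sigma^z_{\rm first}+k\sigma^z_{\rm last}\right),$$

where $h=K(s_1+s_2)$, $k=K(s_3+s_4)$ and $K>0$. Put $E(h,k)=\tfrac12[F(h,k)+F(h,-k)]$.

The last two terms of (10) cancel by the symmetry $3\leftrightarrow4$. So $\Delta$ is the covariance of $s_1s_2$ and $s_3s_4$, which is a positive multiple of

$$\delta=E(K,K)E(0,0)-E(K,0)E(0,K).\tag{12}$$

For a mirror-symmetric chain, $\delta=0$ is the condition $2\omega_5^2=(\omega_1+\omega_3)\omega_2$ of [5]. Under this condition the formulas given there map the cell onto a planar one, namely a four-leg star with two extra bonds.

**XXZ dimer.** This is the cell proposed in [5]. With exchange couplings $J_z$ and $J_x=J_y=J_1$,

$$F(h,k)=2e^{J_z}\cosh(h+k)+2e^{-J_z}\cosh\sqrt{(h-k)^2+4J_1^2}.$$

Hence $2E(K,K)=F(2K,0)+F(0,0)$. Applying (5) to the even function $F(h,0)$ gives

$$\delta=\int d\rho\int\cosh^2(Kx)\,d\rho-\left(\int\cosh(Kx)\,d\rho\right)^2.$$

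For $J_1\ne0$ the support of $\rho$ is infinite, so $\delta>0$. The transformation therefore exists only in the Ising limit $J_1=0$, whatever the signs of the exchange couplings.

**XY chain.** For a chain (8) of XY bonds without transverse fields, Theorem 2 gives $\delta=0$ exactly when the number of sites is odd. In that case (9) and two Fisher steps give the mapping at every temperature. None of the original inner spins is an explicit Ising site, so the conclusion of [10] fails for quantum spins unless hidden Ising sites are included.

**Heisenberg trimer.** Let $H_{\rm chain}=\lambda(\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2+\boldsymbol\sigma_2\cdot\boldsymbol\sigma_3)$. Expand $F$ in powers of $\lambda$, using imaginary times $\theta\in[0,1]$. The function $E$ is the part of $F$ that is even in both $h$ and $k$.

The one-point functions of an end spin have no even part. The even part of its two-point function is diagonal in the spin components, with

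$$c^z_h=1,\qquad c^x_h(\theta)=c^y_h(\theta)=\frac{\cosh[h(1-2|\theta|)]}{\cosh h}.$$

The first term that involves both bonds therefore uses each of them twice, with components $\alpha$ and $\gamma$ respectively. The normalized trace over the middle spin is $-1$ if $\alpha\ne\gamma$ and the two pairs of times interlace. Otherwise it is $+1$.

Let $I\subset[0,1]^4$ be the interlacing region, and let $y(h)=1+O(\lambda^2)$ collect the terms that do not use the second bond. Then

$$\frac{E(h,k)}{8\cosh h\cosh k}=y(h)y(k)-\frac{\lambda^4}{2}\sum_{\alpha\ne\gamma}\int_Ic^\alpha_h(\theta_1-\theta_2)\,c^\gamma_k(\theta_3-\theta_4)\,d^4\theta+O(\lambda^5).$$

Substituting in (12), we obtain

$$\frac{\delta}{64\cosh^2K}=-\lambda^4\int_I\left[1-c^x_K(\theta_1-\theta_2)\right]\left[1-c^x_K(\theta_3-\theta_4)\right]d^4\theta+O(\lambda^5).$$

So $\delta<0$ for small $\lambda>0$. For large $\lambda$ the trimer acts as a spin-3/2, and $\delta>0$ by sec. 4.1.

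For every $K>0$ there is thus a ferromagnetic coupling $\lambda$ at which this cell maps onto a planar Ising cell, although it has a cross. Exceptional parameters cannot be excluded from Theorem 3, even for isotropic ferromagnetic exchange.

## 5. Conclusions

We have obtained a direct star-star transformation that holds without constraints, for any coordination number and any finite central system coupled to the total leg spin. Its effective spin is the smallest possible. For $q\ge4$, spin-1/2 suffices only when the legs couple to a conserved operator with at most two values.

For the ferromagnetic Ising–XY cells (8), every cell that maps onto a planar Ising cell can be reduced by the odd-chain transformation (9) followed by Fisher steps. For Ising–Heisenberg cells with generic couplings, Fisher steps alone account for all such mappings. The Heisenberg trimer shows that further solvable points occur at special couplings. We have not classified those points.
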